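\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Nor}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\title{On the size and fluctuations of the giant component\\ of inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest component of a random graph whose edges are independent and have unequal probabilities. Under a square-summability condition and a spectral gap condition, we prove a law of large numbers and a central limit theorem which remain valid down to the critical window. In particular, the giant component of the Bollob\'as--Janson--Riordan model is asymptotically normal, with an explicit variance, for every irreducible, supercritical, square-integrable kernel. Close to the critical point we describe two regimes, determined by the tail of the leading eigenvector: (i) a third-moment regime, where normality holds as soon as $n\eps^3\to\infty$, and (ii) a regularly varying regime with different exponents. The proofs compare the giant component with an occupancy scheme whose rates form a marginal of the kernel.
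\end{abstract}

\section{Introduction}

Random graphs with independent edges are a basic model for heterogeneous networks. Stochastic block-models, graphs with prescribed expected degrees \citep{NR06} and bond percolation on a dense graph \citep{BBCR10} are all of this kind. In the formulation of \citet{BJR07}, each of $n$ nodes has a type $x_i$, and nodes $i$ and $j$ are joined with probability
\begin{equation}\label{eq:model}
1-\exp\{-\kappa(x_i,x_j)/n\},
\end{equation}
where $\kappa$ is a symmetric kernel. These authors proved that a giant component exists exactly when the integral operator of $\kappa$ has norm larger than one. For irreducible kernels they found its size up to an error $o(n)$.

For the Erd\H os--R\'enyi graph with edge probability $(1+\eps)/n$, much more is known. The size of the giant component is asymptotically normal when $\eps>0$ is fixed \citep{Stepanov70}. Both the law of large numbers \citep{Bollobas84,Luczak90} and the central limit theorem \citep{PW05} persist when $\eps\to0$, provided that $n\eps^3\to\infty$. To our knowledge, the corresponding statements for a general kernel have remained open. Central limit theorems are available when there are finitely many types or when the kernel has rank one, in both cases at a fixed distance from the critical point (see Section~\ref{sec:related}).

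Our approach has parallels with that of \citet{CPR23}, who work with graphex processes and do not consider components. They treat the non-isolated nodes as the occupied boxes of an occupancy scheme \citep{Karlin67,GHP07} whose rates are given by the marginal $\mu$ of the kernel. The dependence between boxes is controlled by the iterated kernel $\nu$, and regular variation of the marginal gives explicit asymptotics through Abelian theorems. We show that the giant component admits a similar description, once the marginal is taken against the survival probabilities. The new difficulty is that the rates now depend on the occupied set itself, and this feedback is almost unstable near the critical point. We control it by a stability inequality which does not involve the number of types.

The main results are the following.
\begin{itemize}
\item[(i)] A limit theorem for general matrices of edge probabilities (Theorem~\ref{th:main}). No limiting kernel is needed, and a single parameter $\Lambda$ measures the distance from the critical window.
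\item[(ii)] A central limit theorem for the model \eqref{eq:model}, for every irreducible supercritical kernel in $L^2$ (Theorem~\ref{th:kernel}). The kernel may be unbounded and discontinuous.
\item[(iii)] The size, asymptotic variance and normality of the barely supercritical giant component, when the leading eigenvector has a third moment or a regularly varying tail (Theorem~\ref{th:barely}).
\end{itemize}

Section~\ref{sec:notation} sets up the model. Section~\ref{sec:main} proves the general theorem, and Section~\ref{sec:kernels} derives (ii) and (iii) from it. Earlier work is compared in Section~\ref{sec:related}, and examples follow in Section~\ref{sec:examples}. Two lemmas on matrices are postponed to the Appendix.

Limits are taken as $n\to\infty$, and the index $n$ is usually dropped. We write $x\lesssim y$ for $x=O(y)$, $x\asymp y$ when $x\lesssim y\lesssim x$, and $x\sim y$ when $x/y\to1$. The symbols $O_P$ and $o_P$ refer to bounds in probability, and w.h.p.\ means with probability tending to one. Products, quotients and functions of vectors are taken coordinate by coordinate.

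\section{Notations and Assumptions}\label{sec:notation}

\subsection{Notations}

For each $n$, let $A=(a_{ij})$ be a symmetric $n\times n$ matrix with non-negative entries and zero diagonal. In the graph $\G$ on $\{1,\dots,n\}$, the edges $ij$ are present independently with probabilities $1-e^{-a_{ij}}$. Its two largest components are $\C_1$ and $\C_2$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\lambda_1\ge\lambda_2$ for the two largest eigenvalues of a symmetric matrix. For $Q\in(0,1]^n$, put
\[
A_Q=\diag(Q)^{1/2}A\,\diag(Q)^{1/2},\qquad \|x\|_Q^2=\sum_i x_i^2/Q_i\ \ge\|x\|^2 .
\]

Let $\rho\in[0,1]^n$ be the largest solution of
\begin{equation}\label{eq:rho}
\rho=1-e^{-\mu},\qquad \mu=A\rho .
\end{equation}
This is the vector of survival probabilities of the branching process in which an individual of type $i$ has a Poisson$(a_{ij})$ number of children of type $j$. It is non-zero if and only if $\lambda_1(A)>1$. We call $\mu$ the \emph{marginal}. Set $q=1-\rho$ and $D=\rho/\mu$, with $0/0=1$, and define
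\[
\nu_i=\sum_j a_{ij}^2,\qquad R=\sum_i\rho_i,\qquad \Lambda=\sum_i\mu_i\rho_i^2,\qquad s=\sqrt n+\frac R{\sqrt\Lambda}.
\]
For the near-critical Erd\H os--R\'enyi graph, $R\asymp n\eps$, $\Lambda\asymp n\eps^3$ and $s\asymp\sqrt{n/\eps}$. The following consequences of \eqref{eq:rho} will be used freely:
\begin{gather}
\rho\le\mu\le(1+\mu)\rho,\qquad \rho^2/2\le\rho-q\mu\le\rho^2,\label{eq:elem}\\
\sum_i\rho_i^3\le\Lambda,\qquad \sum_i\mu_i^j\rho_iq_i\lesssim\Lambda\quad(j=2,3,4).\label{eq:elem2}
\end{gather}

\subsection{Assumptions}

The first assumption is the discrete form of square-integrability, and it prevents any one node from dominating. The second is a quantitative form of irreducibility. The third places the graph above the critical window.

\begin{assumption}\label{as:1}
There is a constant $K$ with $\sum_i\nu_i\le K^2$, and $\max_i\nu_i\to0$.
\end{assumption}

\begin{assumption}\label{as:2}
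There is a constant $\delta\in(0,1)$ with $\lambda_2(A_D)\le1-\delta$.
\end{assumption}

\begin{assumption}\label{as:3}
$\Lambda\to\infty$ and $R/\sqrt n\to\infty$.
\end{assumption}

Assumption~\ref{as:1} gives $\|A\|\le K$, and Assumption~\ref{as:3} says that $s=o(R)$. On the support of $\rho$, the matrix $A_D$ is similar to the transition matrix $(a_{ij}\rho_j/\mu_i)$, so Assumption~\ref{as:2} is a spectral gap condition. Since $D\le1$, the min-max principle shows that it holds whenever $\lambda_2(A)\le1-\delta$.

\begin{remark}\label{rem:equiv}
Under Assumption~\ref{as:1}, the results are unchanged for any edge probabilities of the form $a_{ij}+O(a_{ij}^2)$, such as $\min(a_{ij},1)$. Indeed, the squared Hellinger distance between the laws of the two graphs is $O(\sum_{i,j}a_{ij}^3)=o(1)$; see also \citet{Janson10}.
\end{remark}

\section{Asymptotic behaviour of the giant component}\label{sec:main}

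\subsection{Statement of the result}

\begin{theorem}\label{th:main}
Under Assumptions~\ref{as:1}, \ref{as:2} and~\ref{as:3},
\[
|\C_1|=R+O_P(s),\qquad |\C_2|=O_P(s),
\]
so that $|\C_1|/R\to1$ in probability. Let $b\in[-1,1]^n$ be deterministic. For large $n$, the equation
\begin{equation}\label{eq:chi}
\chi=b+A(q\chi)
\end{equation}
has a unique solution, and $\sigma^2=\sum_i\rho_iq_i\chi_i^2$ satisfies $\sigma\lesssim s$. If $\sigma\asymp s$, then in distribution
\[
\frac1\sigma\Big(\sum_{i\in\C_1}b_i-\ip b\rho\Big)\to\Nor(0,1).
\]
\end{theorem}

The choice $b=\one$ gives the size of the giant component, and other choices give its composition by types. The condition $\sigma\asymp s$ is verified for $b=\one$ in each setting of Section~\ref{sec:kernels}.

The proof occupies the rest of this section. We mark a few nodes at random and represent the union $S$ of the marked components as a set of occupied boxes. A stability inequality shows that the rates of these boxes are close either to $0$ or to $\mu$, which produces a unique giant component. The same inequality then lets us linearise around $\mu$. Finally we remove the small marked components.

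\subsection{The linear term}

Let $E_1,\dots,E_n$ be independent standard exponential variables, and put
\[
\xi_i=\one\{E_i\le\mu_i\},\qquad X=\xi-\rho .
\]
Thus $\xi$ is the occupancy scheme with rates $\mu$. The sum $\ip\chi X$ has independent centred terms and variance $\sigma^2$.

\begin{lemma}\label{lem:chi}
For large $n$, Equation \eqref{eq:chi} has a unique solution. It satisfies
\[
q\chi=\beta\rho+x',\qquad \chi=\beta\mu+\chi',\qquad \chi'=b+Ax',
\]
where $|\beta|\lesssim s/\sqrt\Lambda$, $\|x'\|+\|\chi'\|\lesssim s$ and $\max_i|\chi_i'|=o(s)$. Moreover $\sigma\lesssim s$, and $\ip\chi X/\sigma\to\Nor(0,1)$ if $\sigma\asymp s$.
\end{lemma}

\begin{proof}
Write any vector as $x=\beta\rho+x'$ with $\ip{x'}\mu=0$. Lemma~\ref{lem:coercive} with $Q=D$ gives $\|x\|_D^2-\ip x{Ax}\ge\frac\delta4\|x'\|_D^2$. Also $D/q=(e^\mu-1)/\mu\ge1+\delta\rho/8$, and $\sum_i\rho_ix_i^2/D_i\ge\Lambda\beta^2/2-\|x'\|_D^2$. Hence
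\[
\sum_i\frac{x_i^2}{q_i}-\ip x{Ax}\ge\frac\delta{16}\big(\Lambda\beta^2+\|x'\|^2\big).
\]
So $\diag(1/q)-A$ is positive definite, and \eqref{eq:chi} has a unique solution. For $x=q\chi$, the left-hand side equals $\ip xb\le|\beta|R+\sqrt n\|x'\|$. This gives the bounds on $\beta$, $x'$ and $\|\chi'\|$, and then $|\chi_i'|\le1+\sqrt{\nu_i}\|x'\|=o(s)$. By \eqref{eq:elem2}, $\sigma^2\lesssim\beta^2\Lambda+\|\chi'\|^2\lesssim s^2$ and
\[
\sum_i|\chi_i|^3\rho_iq_i\lesssim|\beta|^3\Lambda+\|\chi'\|^2\max_i|\chi_i'|=o(s^3).
\]
Lyapunov's theorem concludes the proof.
\end{proof}

\subsection{Marked components as an occupancy scheme}

Define
\[
\eta=\frac{A(\rho^2)}\Lambda,\qquad \omega=(\log\Lambda)^2,\qquad t^*=\Lambda\omega^{-1/4},\qquad H=\{i:\mu_i>\omega\}.
\]
Then $\ip\eta\rho=1$, $\|\eta\|\le K/\sqrt\Lambda$ and $|H|\lesssim\Lambda/\omega$. We write $\eta(B)=\sum_{i\in B}\eta_i$. Mark each node $i$ at an independent exponential time of rate $\eta_i$, and let $S_t$ be the union of the components of $\G$ that contain a mark at time $t$. Each jump of the process $(S_t)$ adds one component.

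\begin{lemma}\label{lem:apriori}
For $t\le\Lambda$ and every $i$, we have $\Prob(i\in S_t)\le2\rho_i$.
\end{lemma}

\begin{proof}
Let $P^k_i$ be the probability that $i$ is within distance $k$ of a mark, with $P^{-1}=0$. Conditioning on the marked graph with $i$ deleted and applying Jensen's inequality gives $P^{k+1}\le1-\exp(-t\eta-AP^k)$. Since $t\eta+A(2\rho-\rho^2)\le2\mu$, induction yields $P^k\le1-e^{-2\mu}=2\rho-\rho^2$ for all $k$.
\end{proof}

We now construct $(S_t)$ from the variables $E_i$, following \citet{Sellke83}. Say that $i$ is \emph{occupied} at the level $u\in[0,\infty)^n$ if $E_i\le u_i$. The level has the form $u=t\eta+Ap$, where $t$ and $p\in[0,1]^n$ start from zero. Whenever some occupied node $j$ has $p_j<1$, we increase $p_j$ at unit speed for the smallest such $j$. Otherwise we increase $t$ at unit speed. Let $S_t$ be the occupied set at the last moment when the parameter equals $t$. At that moment $p=\one_{S_t}$.

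This process has the same law as the one defined from $\G$. To see this, declare the edge $ij$ present when an exponential variable of rate $a_{ij}$ is at most $1$. Explore $\G$ by the rule above, discovering $i$ when it is marked or when $p_j$ reaches the variable of the edge $ij$. In both constructions, each remaining node $i$ is added at rate $du_i$.

We only need stopping times of the form
\begin{equation}\label{eq:tau}
\tau=t'\wedge\inf\{t:\eta(S_t)>a\},
\end{equation}
where $t'\le t^*$ and $a\in(0,\infty]$ are deterministic. Given such a time, put
\[
S=S_\tau,\qquad f=\tau\eta+A\one_S,\qquad w=f-\mu,\qquad v=\one_S-\xi .
\]
Then $S=\{i:E_i\le f_i\}$. We split $v=z+\Delta$, where
\[
z_i=f_i\wedge E_i-\mu_i\wedge E_i\quad(i\notin H),\qquad z_i=v_i\quad(i\in H).
\]
With this notation,
\begin{equation}\label{eq:w}
w=Az+\tau\eta+A(\Delta+X).
\end{equation}
The next lemma shows that $\Delta$ behaves like orthogonal noise, although $f$ depends on all the variables $E_i$.

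\begin{lemma}\label{lem:mart}
Let $\Phi$ be a deterministic matrix with $n$ columns, and let $\phi_j$ be the squared norm of column $j$. If $\sum_j\phi_j|z_j|=O_P(\alpha_n)$ for a deterministic sequence $\alpha_n$, then
\[
\|\Phi\Delta\|^2+\sum_j\phi_j|v_j|=O_P(\alpha_n).
\]
The same implication holds with $o_P$. In particular,
\begin{equation}\label{eq:crude}
\|A\Delta\|=O_P(1),\qquad \ip\mu\Delta=O_P(\sqrt{\omega\Lambda}).
\end{equation}
\end{lemma}

\begin{proof}
On $H$ we have $\Delta=0$ and $v=z$, so we may assume that $\phi=0$ there. Call a \emph{scan} any continuous non-decreasing path of levels, started from $0$, whose velocity is determined by the occupations observed so far. Put $M_i(u)=\one\{E_i\le u_i\}-u_i\wedge E_i$. Given $(E_j)_{j\ne i}$, a scan is deterministic until $i$ becomes occupied. Hence, along a scan, almost surely no two nodes become occupied together, and the $M_i$ are orthogonal martingales with predictable variations $u_i\wedge E_i$.

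We use two scans. The first follows Sellke's path $u$ up to $f$ and then moves linearly to $f\vee\mu$. The second moves linearly to $\mu$ and then follows $u\vee\mu$ up to $f\vee\mu$. Outside $H$,
\[
\Delta=\{M(f\vee\mu)-M(\mu)\}-\{M(f\vee\mu)-M(f)\}.
\]
These are martingale increments along the second and the first scan. Their predictable variations are the positive and negative parts of $z$, and their counting parts are the positive and negative parts of $v$.

The inequality of \citet{Lenglart77} states the following. Let $Y\ge0$ be adapted and right-continuous, and let $V$ be adapted, continuous and non-decreasing, with $V_0=0$. If $\E Y_\varsigma\le\E V_\varsigma$ for all bounded stopping times $\varsigma$, then $\Prob(Y_\varsigma\ge x)\le x_0/x+\Prob(V_\varsigma\ge x_0)$ for all $x,x_0>0$. We apply it, along each scan, to the squared norm of the image of the increment under $\Phi$ and to the weighted counting part. This proves the two implications.

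For \eqref{eq:crude}, note first that $\sum_{j\notin H}\nu_j|z_j|\le\sum_j\nu_jE_j=O_P(1)$. Next, optional stopping and Lemma~\ref{lem:apriori} give $\E(f_j\wedge E_j)=\Prob(j\in S)\le2\rho_j$. Therefore $\E\sum_{j\notin H}\mu_j^2|z_j|\le3\sum_{j\notin H}\mu_j^2\rho_j\le3(1+\omega)\Lambda$.
\end{proof}

\subsection{A stability inequality}

Let $y_i=\mu_i\wedge E_i$ for $i\notin H$ and $y_i=1$ for $i\in H$. Put
\[
Q=y/\mu,\qquad r=Ay-\mu=A(y-\rho),\qquad \pi_i=\mu_iy_i\,\one\{i\in H\text{ or }E_i\le\mu_i/2\}.
\]
Every vector $x$ can be written uniquely as $x=c_xy+x^\perp$ with $\ip{x^\perp}\mu=0$.

\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{itemize}
\item[(a)] W.h.p., $E_i\le2\sqrt\omega$, and so $\xi_i=1$, for all $i\in H$.
\item[(b)] $\|AX\|+\|r\|=O_P(1)$, $\ \|y-\rho\|+|\ip\mu X|=O_P(\sqrt\Lambda)$ and $\ip y\eta=1+o_P(1)$.
\item[(c)] W.h.p., $\sum_i\pi_i\ge\Lambda/10$.
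\item[(d)] W.h.p., uniformly in $x$,
\[
\|x\|_Q^2-\ip x{Ax}\ge\tfrac\delta4\|x^\perp\|_Q^2-c_x^2\,O_P(\sqrt{\omega\Lambda}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is a union bound. For (b), we have $\E\|AX\|^2\le K^2$ and $\E\ip\mu X^2\lesssim\Lambda$. On $H$, the vector $y-\rho=q$ is negligible, because $\sum_{i\in H}\mu_iq_i\lesssim\Lambda e^{-\omega}\to0$. Outside $H$, $\E y_i=\rho_i$ and $\var(y_i)\le\min(1,\mu_i^3)\lesssim\rho_i^3$. Second moments now give the bounds on $r$ and $y-\rho$, and also $\ip\mu{y-\rho}=O_P(\sqrt{\omega\Lambda})$. Finally $\ip y\eta=1+\ip r{\rho^2}/\Lambda$, and $\|\rho^2\|\le\sqrt\Lambda$.

For (c), \eqref{eq:elem} applied at $\mu_i/2$ gives $\mu_i\rho_i^2/8\le\E\pi_i\le\mu_i\rho_i^2$ when $i\notin H$, and then $\pi_i\le\omega^2$. When $i\in H$, $\pi_i=\mu_i$ is deterministic. So $\sum_i\pi_i$ has mean at least $\Lambda/8$ and variance at most $\omega^2\Lambda$.

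For (d), the $Q_i$ are independent and $\max_i|\E Q_i-D_i|\to0$. By Lemma~\ref{lem:gap}, $\lambda_2(A_Q)\le1-\delta/2$ w.h.p. Also $\ip y\mu\ge\Lambda/2$ w.h.p., and $\ip yr=\ip\mu{y-\rho}+\ip{y-\rho}r=O_P(\sqrt{\omega\Lambda})$. Now apply Lemma~\ref{lem:coercive}.
\end{proof}

From now on $c=c_z$, so that $z=cy+z^\perp$. Since $z\ge-y$, we have $c\ge-1$. Let $h(c)$ be the distance from $c$ to the set $\{-1,0\}$.

\begin{proposition}\label{prop:stab}
There is a constant $\delta_1>0$ such that, for any $\tau$ as in \eqref{eq:tau}, w.h.p.
\begin{equation}\label{eq:stab}
\begin{split}
\delta_1\big\{\Lambda h(c)^2+\|z^\perp\|_Q^2\big\}\le{}&c\tau\{1+o_P(1)\}+O(\tau^2/\Lambda)+2\sqrt\omega\,|H\setminus S|\\
&+|c|\,|\ip\mu\Delta|+O_P(1)\big(1+|c|\sqrt\Lambda+c^2\sqrt{\omega\Lambda}\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $J_i=z_iw_i-z_i^2/Q_i$. The inner product of \eqref{eq:w} with $z$ reads
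\begin{equation}\label{eq:energy}
\|z\|_Q^2-\ip z{Az}+\sum_iJ_i=\ip z{\tau\eta+A(\Delta+X)}.
\end{equation}
We claim that, on the event of Lemma~\ref{lem:facts}(a), every $i$ satisfies
\begin{equation}\label{eq:point}
J_i+\frac\delta8\frac{(z_i^\perp)^2}{Q_i}\ge\frac\delta{16}\pi_ih(c)^2-2\sqrt\omega\,\one\{i\in H\setminus S\}.
\end{equation}

If $i\notin H$ and $E_i>\mu_i$, then $Q_i=1$, $\pi_i=0$, and $z_i$ lies between $0$ and $w_i$. So $J_i\ge0$, and \eqref{eq:point} holds.

In the other cases $z_i=uy_i$ for some $u\in[-1,0]$, and $(z_i^\perp)^2/Q_i=\mu_iy_i(u-c)^2$. Suppose that $i\notin H$ and $E_i\le\mu_i$. Either $u=0$ or $f_i=(1+u)E_i$, and in both cases
\[
J_i=|u|(1+u)E_i(\mu_i-E_i)\ge\pi_ih(u)^2/2 .
\]
Since $h(c)^2\le2h(u)^2+2(u-c)^2$, this gives \eqref{eq:point}.

If $i\in H$, then $u\in\{-1,0\}$, so that $(u-c)^2\ge h(c)^2$. Here $J_i=0$ when $i\in S$, and $J_i=-f_i>-E_i\ge-2\sqrt\omega$ otherwise. This proves the claim.

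By \eqref{eq:point} and Lemma~\ref{lem:facts}(c,d), the left-hand side of \eqref{eq:energy} is at least
\[
\frac\delta8\|z^\perp\|_Q^2+\frac\delta{160}\Lambda h(c)^2-2\sqrt\omega\,|H\setminus S|-c^2O_P(\sqrt{\omega\Lambda}).
\]
On the right-hand side, substitute $z=cy+z^\perp$. By \eqref{eq:crude} and Lemma~\ref{lem:facts}(b),
\begin{align*}
\ip y{A(\Delta+X)}&=\ip\mu{\Delta+X}+\ip{y-\rho}{A(\Delta+X)}=\ip\mu\Delta+O_P(\sqrt\Lambda),\\
\ip{z^\perp}{\tau\eta+A(\Delta+X)}&\le\frac\delta{16}\|z^\perp\|_Q^2+O(\tau^2/\Lambda)+O_P(1).
\end{align*}
Together with $\ip y\eta=1+o_P(1)$, this proves \eqref{eq:stab}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We shall use \eqref{eq:w} in the form
\begin{equation}\label{eq:w2}
w=c\mu+\tau\eta+cr+Az^\perp+A\Delta+AX .
\end{equation}

\paragraph{Step 1: a dichotomy.} Let $\tau$ be as in \eqref{eq:tau}. We have $\tau=o(\Lambda)$, $\sqrt\omega|H|\lesssim\Lambda/\sqrt\omega$ and $c^2\le2+2h(c)^2$. By \eqref{eq:crude}, the right-hand side of \eqref{eq:stab} is therefore at most $o_P(\Lambda)\{1+h(c)^2\}$. Hence $h(c)=o_P(1)$ and $\|z^\perp\|_Q=o_P(\sqrt\Lambda)$. From \eqref{eq:w2},
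\begin{equation}\label{eq:mass}
\eta(S)=\frac{\ip{\rho^2}{\mu+w-\tau\eta}}\Lambda=1+c+o_P(1).
\end{equation}
So the distance from $\eta(S_\tau)$ to $\{0,1\}$ is $o_P(1)$.

\paragraph{Step 2: a unique giant component.} Take $\tau=t^*$. On the event $c\le-1/2$, the right-hand side of \eqref{eq:stab} is at most $-t^*/2+o_P(t^*)$, while the left-hand side is non-negative. This event therefore has vanishing probability, and $\eta(S_{t^*})=1+o_P(1)$.

Now fix $a\in(0,1/2)$ and take $t'=t^*$ in \eqref{eq:tau}. W.h.p.\ $\eta(S_\tau)>a$, so $\eta(S_\tau)=1+o_P(1)$ by Step 1. Just before $\tau$ the mass is at most $a$. Thus $\G$ has w.h.p.\ a component of mass at least $1-2a$.

Let $\C^*$ be a component of maximal $\eta$-mass. As $a$ is arbitrary, $\eta(\C^*)\ge1-o_P(1)$. This component is marked at rate $\eta(\C^*)$, so $\C^*\subset S_t$ w.h.p.\ whenever $t\to\infty$. It follows that $\eta(S_{t^*}\setminus\C^*)=o_P(1)$. We may therefore fix a deterministic $t\to\infty$ such that
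\begin{equation}\label{eq:t}
t\le\Lambda^{1/4},\qquad t\,\eta(S_t\setminus\C^*)=o_P(1).
\end{equation}
In the remaining steps $\tau=t$ and $S=S_t$. Then $\eta(S)=1+o_P(1)$, and \eqref{eq:mass} gives $c=o_P(1)$.

\paragraph{Step 3: sharp bounds.} W.h.p.\ $|c|\le1/2$, so that $h(c)=|c|$. Each $i\in H\setminus S$ then contributes $\mu_i(1+c)^2\ge\omega/4$ to $\|z^\perp\|_Q^2$, whence
\begin{equation}\label{eq:hubs}
|H\setminus S|\le4\|z^\perp\|_Q^2/\omega .
\end{equation}
The terms $2\sqrt\omega|H\setminus S|$ and $O_P(c^2\sqrt{\omega\Lambda})$ can now be absorbed into the left-hand side of \eqref{eq:stab}. We obtain
\begin{equation}\label{eq:boot}
\sqrt\Lambda|c|+\|z^\perp\|_Q\le O_P(1)+O\big(|\ip\mu\Delta|/\sqrt\Lambda\big).
\end{equation}
By \eqref{eq:crude} this is $O_P(\sqrt\omega)$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\notin H}\mu_i^2|z_i|\le|c|\sum_{i\notin H}\mu_i^2y_i+\|z^\perp\|_Q\Big(\sum_{i\notin H}\mu_i^3y_i\Big)^{1/2}=O_P(\omega^{3/2}\sqrt\Lambda)=o_P(\Lambda).
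\]
Lemma~\ref{lem:mart} gives $\ip\mu\Delta=o_P(\sqrt\Lambda)$. Returning to \eqref{eq:boot} and \eqref{eq:w2}, we find
\begin{equation}\label{eq:sharp}
\sqrt\Lambda|c|+\|z^\perp\|_Q+\|w-c\mu\|=O_P(1).
\end{equation}
By \eqref{eq:hubs}, w.h.p.\ $H\subset S$, and so $v=z=0$ on $H$.

If $\phi\ge0$ is deterministic, with $\sum_i\phi_i=O(1)$ and $\max_i\phi_i\to0$, then
\[
\sum_i\phi_i|z_i|\le|c|\ip\phi y+\|\phi\|\,\|z^\perp\|=o_P(1).
\]
This applies to $\phi=\nu$ and to $\phi=(\chi'/s)^2$. Since $\chi=\beta\mu+\chi'$, Lemmas~\ref{lem:chi} and~\ref{lem:mart} yield
\begin{equation}\label{eq:small}
\|A\Delta\|+\frac{|\ip\chi\Delta|}s+\sum_i\Big(\nu_i+\frac{\mu_i^2}\Lambda+\frac{\chi_i^2}{s^2}\Big)|v_i|=o_P(1).
\end{equation}

\paragraph{Step 4: linearisation.} Using \eqref{eq:chi} and $A(\one_S-\rho)=w-t\eta$, we have
\[
\ip b{\one_S-\rho}=\ip\chi X+t\ip{q\chi}\eta+\ip\chi\Delta+\ip\chi{z-(1-\xi)w}-\ip{\chi X}w .
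\]
We show that the last four terms are $o_P(s)$. By Lemma~\ref{lem:chi}, $\ip{q\chi}\eta=\beta+\ip{x'}\eta=O(s/\sqrt\Lambda)$, which deals with the first. The second is covered by \eqref{eq:small}.

The coordinate $z_i-(1-\xi_i)w_i$ vanishes when $v_i=0$, and is at most $|w_i|$ in absolute value otherwise. So the third term is bounded by $(\sum_i\chi_i^2|v_i|)^{1/2}(\sum_iw_i^2|v_i|)^{1/2}$. By \eqref{eq:sharp} and \eqref{eq:small}, these factors are $o_P(s)$ and $O_P(1)$.

For the fourth term, substitute \eqref{eq:w2}. Since $\|\chi X\|=O_P(s)$ and $\|t\eta+cr+A\Delta\|=o_P(1)$, only $c\mu$, $Az^\perp$ and $AX$ remain. By independence, and because $A$ has zero diagonal,
\begin{gather*}
\E\ip{\chi X}\mu^2=\sum_i\chi_i^2\mu_i^2\rho_iq_i\lesssim\beta^2\Lambda+\|\chi'\|^2\lesssim s^2,\\
\E\|A(\chi X)\|^2\le\sigma^2\max_i\nu_i,\qquad \E\ip{\chi X}{AX}^2\le2\sigma^2\max_i\nu_i .
\end{gather*}
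As $c=o_P(1)$ and $\|z^\perp\|=O_P(1)$, all three contributions are $o_P(s)$. We have proved that
\begin{equation}\label{eq:expansion}
\ip b{\one_S}=\ip b\rho+\ip\chi X+o_P(s).
\end{equation}

\paragraph{Step 5: the complement of $S$ is subcritical.} Put $\mathcal E(x)=\|x\|^2-\ip x{Ax}$. Let $x$ vanish on $S$, and split it as $x_1+x_2$, with $x_1=(1-\xi)x$ and $x_2=\xi x$. Write $x_1=\alpha y+x_1^\perp$. The estimates below hold w.h.p., uniformly in $x$.

On the support of $x_1$ we have $Q=1$ and $\pi=0$. Hence $\|x_1\|_Q=\|x_1\|$ and $\|x_1^\perp\|_Q^2\ge\alpha^2\sum_i\pi_i$. By Lemma~\ref{lem:facts}(c,d), $\mathcal E(x_1)\gtrsim\Lambda\alpha^2+\|x_1^\perp\|^2$.

On the support of $x_2$ we have $|v|=1$. By \eqref{eq:small},
\[
\|Ax_2\|\le o_P(1)\|x_2\|,\qquad |\ip{x_2}{Ay}|=|\ip{x_2}{\mu+r}|\le o_P(\sqrt\Lambda)\|x_2\| .
\]
The cross terms in $\mathcal E(x_1+x_2)$ can thus be absorbed, and $\mathcal E(x)\gtrsim\Lambda\alpha^2+\|x_1^\perp\|^2+\|x_2\|^2$. Since $\|y-\rho\|=O_P(\sqrt\Lambda)$, every vector $\phi$ satisfies
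\[
|\ip\phi x|\le O_P(1)\big(\|\phi\|+|\ip\phi\rho|/\sqrt\Lambda\big)\,\mathcal E(x)^{1/2}.
\]
In particular, the restriction of $I-A$ to $S^c$ is positive definite. Its inverse $G$ is the sum of the powers of the restriction of $A$, because $A$ is non-negative. Taking $\phi=\one$ and $\phi=\eta$, and then using the Cauchy--Schwarz inequality for $G$, we get
\begin{equation}\label{eq:green}
\ip\one{G\one}=O_P(s^2),\qquad \ip\eta{G\one}=O_P(s/\sqrt\Lambda),
\end{equation}
where the inner products are over $S^c$.

\paragraph{Step 6: removing the marks.} The bounds \eqref{eq:green} concern only the law of $S$, so they also hold for the set defined from $\G$. Given $S$, the edges inside $S^c$ keep their original law. By a union bound over paths, two nodes $i,j\notin S$ are connected with conditional probability at most $G_{ij}$. Thus the sum of $|\C|^2$ over the components $\C\subset S^c$ is $O_P(s^2)$.

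Let $S'$ be defined like $S$, from the same graph and independent marks. Then
\[
\E\big(|S'\setminus S|\bigm| S\big)\le t\ip\eta{G\one}=o_P(s).
\]
By \eqref{eq:t}, w.h.p.\ $S'$ does not meet $S\setminus\C^*$. Hence $|S'\setminus\C^*|=o_P(s)$, and by symmetry $|S\setminus\C^*|=o_P(s)$.

It follows from \eqref{eq:expansion} that $|\C^*|=R+O_P(s)$, while the largest of the other components has size $O_P(s)$. Since $s=o(R)$, we have $\C^*=\C_1$ w.h.p. The central limit theorem follows from \eqref{eq:expansion} and Lemma~\ref{lem:chi}.\qed

\section{Central limit theorems with explicit variances}\label{sec:kernels}

Throughout this section $b=\one$. We treat separately the graphs that stay away from the critical point and those that approach it.

\subsection{Strictly supercritical case}

\subsubsection{Statement of the result}

Let $\kappa\in L^2([0,1]^2)$ be symmetric and non-negative, with integral operator $T$. The kernel is \emph{irreducible} if there is no set $B$ of measure in $(0,1)$ such that $\kappa=0$ almost everywhere on $B\times B^c$. If in addition $\|T\|>1$, then $\bar\rho=1-e^{-T\bar\rho}$ has exactly one non-zero, non-negative solution, and this solution is positive almost everywhere \citep[Theorems 6.1 and 6.2]{BJR07}. Put $\bar\mu=T\bar\rho$ and $\bar q=1-\bar\rho$. We show below that
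\[
\bar\chi=1+T(\bar q\bar\chi)
\]
has a unique solution in $L^2$. We identify vectors with step functions on $n$ equal intervals. Then $A$ acts as the operator $T_n$ of the step kernel $\kappa_n$ with values $na_{ij}$.

\begin{theorem}\label{th:kernel}
Let $\kappa\in L^2$ be irreducible, with $\|T\|>1$.
\begin{itemize}
\item[(a)] If Assumption~\ref{as:1} holds and $\|T_n-T\|\to0$, then
\[
\frac{|\C_1|-R}{\sqrt n}\to\Nor\Big(0,\int\bar\rho\bar q\bar\chi^2\Big).
\]
\item[(b)] In the model \eqref{eq:model} with independent uniform types,
\[
\frac{|\C_1|-n\int\bar\rho}{\sqrt n}\to\Nor\Big(0,\int\bar\rho\bar\chi^2-\Big(\int\bar\rho\bar\chi\Big)^2\Big).
\]
\end{itemize}
Both variances are positive and finite.
\end{theorem}

Independent types in any standard probability space can be written as functions of uniform variables, so (b) covers them as well.

\subsubsection{Proof}

We use the following standard fact. If uniformly bounded functions $\phi_n$ tend to $\phi$ in measure, then the corresponding multiplication operators converge strongly. Since $T$ is compact, $\phi_nT_n\to\phi T$ and $T_n\phi_n\to T\phi$ in operator norm.

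\emph{Part (a).} By compactness, the functions $\mu=T_n\rho$ form a precompact family in $L^2$. Any limit point $\mu'$ solves $\mu'=T(1-e^{-\mu'})$. We always have $\|A_D\|\le1$: on each irreducible block of $A$, either $\sqrt{\rho\mu}$ is a positive eigenvector of $A_D$ with eigenvalue $1$, or $\rho=0$ and the block has norm at most $1$. If $\mu'=0$, then $D\to1$ along a subsequence and $\|T\|\le1$, a contradiction. By uniqueness, $\mu\to\bar\mu$ in $L^2$. So $R\asymp\Lambda\asymp n$, Assumption~\ref{as:3} holds, and $s\asymp\sqrt n$.

Let $\bar D=\bar\rho/\bar\mu$ and $\bar T=\bar D^{1/2}T\bar D^{1/2}$. For $\phi=u\sqrt{\bar\rho\bar\mu}\in L^2$,
\[
\ip\phi{(I-\bar T)\phi}=\frac12\iint\kappa(x,x')\bar\rho(x)\bar\rho(x')\{u(x)-u(x')\}^2\,dx\,dx'.
\]
By irreducibility, $1$ is therefore the largest eigenvalue of the compact operator $\bar T$, and it is simple. As $A_D\to\bar T$ in norm, Assumption~\ref{as:2} holds for large $n$.

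Since $\bar q<\bar D$ almost everywhere, the compact operator $\bar q^{1/2}T\bar q^{1/2}$ has norm less than $1$. So $I-T\bar q$ is invertible, $\bar\chi\ge1$, and $\chi\to\bar\chi$ in $L^2$. Hence $\sigma^2/n\to\int\bar\rho\bar q\bar\chi^2>0$, and Theorem~\ref{th:main} applies.

\emph{Part (b).} Here $a_{ij}=\kappa(x_i,x_j)/n$ for $i\ne j$. For a function $\phi$, write $[\phi]$ for the vector $(\phi(x_i))_i$. When forming step functions, list the nodes by increasing type. Then $\kappa_n\to\kappa$ and $[\phi]\to\phi$ in $L^2$, in probability, for every $\phi\in L^2$. This is clear for continuous functions, and extends by density because sampling does not increase the expected squared norm. Convergence in $L^2$ implies Assumption~\ref{as:1}. Passing to almost surely convergent subsequences, we see that (a) holds conditionally on the types, in probability. It remains to expand $R$.

The vector $\hat r=A[\bar\rho]-[\bar\mu]$ satisfies $\E\|\hat r\|^2=O(1)$. By the mean value theorem, $\rho-[\bar\rho]=\tilde q(\mu-[\bar\mu])$ for some $\tilde q$ between $q$ and $[\bar q]$. Therefore
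\[
\mu-[\bar\mu]=A\{\tilde q(\mu-[\bar\mu])\}+\hat r .
\]
As in (a), the equation $\tilde\chi=\one+A(\tilde q\tilde\chi)$ has a solution w.h.p., which tends to $\bar\chi$ in $L^2$, in probability. By the symmetry of $A$,
\[
R-\ip\one{[\bar\rho]}=\ip{\tilde q\tilde\chi}{\hat r}=\ip{[\bar q\bar\chi]}{\hat r}+o_P(\sqrt n).
\]
For bounded $\phi$, the Hoeffding decomposition of the square-integrable kernel $\phi(x)\{\kappa(x,x')\bar\rho(x')-\bar\mu(x)\}$ gives
\[
\ip{[\phi]}{\hat r}=\sum_j\Big\{\bar\rho(x_j)T\phi(x_j)-\int\bar\rho\,T\phi\Big\}+o_P(\sqrt n).
\]
This extends to $\phi\in L^2$ by density, since $\|\hat r\|=O_P(1)$. For $\phi=\bar q\bar\chi$ we have $T\phi=\bar\chi-1$, so that
\[
R=n\int\bar\rho+\sum_j\Big\{\bar\rho(x_j)\bar\chi(x_j)-\int\bar\rho\bar\chi\Big\}+o_P(\sqrt n).
\]
The sum depends only on the types. Divided by $\sqrt n$, it is asymptotically normal with variance $\int\bar\rho^2\bar\chi^2-(\int\bar\rho\bar\chi)^2$. Combining this with the conditional limit from (a) proves (b).\qed

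\subsection{Barely supercritical case}

\subsubsection{Statement of the result}

\begin{assumption}\label{as:4}
We have $\lambda_1(A)=1+\eps$ with $0<\eps\to0$, and $\lambda_2(A)\le1-\delta$ for a constant $\delta\in(0,1)$. Moreover $\sum_i\nu_i\le K^2$, and $\sum_{i\in I}\nu_i\to0$ for all sets $I$ with $|I|=o(n)$.
\end{assumption}

Let $\psi\ge0$ be the leading eigenvector of $A$, with $\sum_i\psi_i^2=n$, and put $m_j=n^{-1}\sum_i\psi_i^j$. Number the nodes so that $\psi_1\ge\dots\ge\psi_n$. Regularly varying functions are taken to be locally bounded away from $0$ and $\infty$ on $[1,\infty)$.

\begin{theorem}\label{th:barely}
Suppose that Assumption~\ref{as:4} holds.
\begin{itemize}
\item[(a)] \emph{(Third moment.)} Suppose that the empirical distributions of $(\psi_i^3)$ are uniformly integrable, and that $n\eps^3\to\infty$. Then
\[
R\sim\frac{2m_1}{m_3}\,n\eps,\qquad \frac{|\C_1|-R}{m_1\sqrt{n/\eps}}\to\Nor(0,2).
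\]
\item[(b)] \emph{(Regular variation.)} Let $U$ be regularly varying with index $1/\gamma$, where $\gamma\in(2,3)$. Suppose that $\psi_i\lesssim U(n/i)$ uniformly in $i$, and that $\psi_i\sim U(n/i)$ whenever $i\to\infty$ and $i/n\to0$. Suppose that $n\eps/U(n)^2\to\infty$, and choose $k=o(n)$ such that $\eps\sim\gamma\Gamma(1-\gamma)\,(k/n)\,U(n/k)^2$. Then
\[
R\sim\frac{m_1n}{U(n/k)},\qquad \frac{|\C_1|-R}{m_1\sqrt{n/\eps}}\to\Nor\Big(0,\frac{(\gamma-1)(2^{\gamma-2}-1)}{(\gamma-2)^2}\Big).
\]
\end{itemize}
In both cases $|\C_1|/R\to1$ and $|\C_2|/R\to0$ in probability.
\end{theorem}

\subsubsection{Proof}

Assumption~\ref{as:4} implies Assumptions~\ref{as:1} and~\ref{as:2}. In both cases some moment of $\psi$ of order larger than $2$ is bounded, so $m_1\asymp1$ by H\"older's inequality.

\paragraph{The marginal is almost proportional to $\psi$.} Let $g(u)=u-1+e^{-u}$, so that $\mu-\rho=g(\mu)\ge\rho^2/2$. We have
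\[
\frac{\|\rho\|^3}{2\sqrt n}\le\frac12\sum_i\rho_i^3\le\ip\rho{A\rho-\rho}\le\eps\|\rho\|^2,
\]
and hence $\|\mu\|=O(\eps\sqrt n)$. Write $\mu=\zeta+\mu'$, where $\zeta=\theta\psi$ and $\ip{\mu'}\psi=0$. Then $0\le\theta=O(\eps)$. Since $\|\mu+\zeta\|^2=o(n)$, Assumption~\ref{as:4} gives
\begin{equation}\label{eq:ui}
\sum_i\nu_i\min(1,\mu_i+\zeta_i)\to0 .
\end{equation}
Define
\begin{align*}
F_1(u)&=ug(u), & F_2(u)&=u(1-e^{-u})^2,\\
F_3(u)&=u(1-e^{-u}-ue^{-u}), & F_4(u)&=u^2e^{-u}(1-e^{-u}),
\end{align*}
and $L=\sum_iF_1(\zeta_i)$. Note that $F_1(u)\asymp\min(u^3,u^2)$ and $|F_j'(u)|\lesssim\min(u^2,u)$.

Projecting $\mu=A\mu-Ag(\mu)$ orthogonally to $\psi$ gives $\delta\|\mu'\|\le\|Ag(\mu)\|$. We have $|g(\mu)-g(\zeta)|\le\min(1,\mu+\zeta)|\mu'|$ and $g(\zeta)^2\lesssim\min(1,\zeta)F_1(\zeta)$. Using $\|Ax\|\le\sum_i\sqrt{\nu_i}|x_i|$, the Cauchy--Schwarz inequality and \eqref{eq:ui}, we get $\|Ag(\mu)\|\le o(1)(\|\mu'\|+\sqrt L)$. Thus $\|\mu'\|\le o(1)\sqrt L$, and $\theta>0$ because $\mu\ne0$.

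The bound $|F_j(\mu)-F_j(\zeta)|\lesssim|\mu'|\{\min(\zeta^2,\zeta)+|\mu'|\}$ now gives
\begin{equation}\label{eq:Fj}
\Sigma_j:=\sum_iF_j(\mu_i)=\sum_iF_j(\theta\psi_i)+o(L),\qquad j=1,\dots,4 .
\end{equation}
Since $\|g(\mu)\|^2\lesssim\Sigma_1$, we also have $\ip\zeta{g(\mu)}=\Sigma_1-\ip{\mu'}{g(\mu)}\sim L$. The identity $\ip\zeta\mu=(1+\eps)\ip\zeta{\mu-g(\mu)}$ then yields the scalar equation
\begin{equation}\label{eq:scalar}
\eps n\theta^2\sim L=\sum_iF_1(\theta\psi_i).
\end{equation}
Finally, $R=n\theta m_1+O(\sqrt n\|\mu'\|+\|\mu\|^2)\sim n\theta m_1$.

\paragraph{Solving the scalar equation.} In case (a), $F_j(u)/u^3$ is bounded and tends to $1/2,1,1/2,1$ at zero, for $j=1,2,3,4$. By uniform integrability, $L\sim n\theta^3m_3/2$, so that $\theta\sim2\eps/m_3$ and $L\asymp n\eps^3\to\infty$. By \eqref{eq:Fj}, $\Sigma_2\sim2L$, $\Sigma_3\sim L$ and $\Sigma_4\sim2L$.

In case (b), $U(x)^2/x$ is regularly varying with negative index. So $k$ can be chosen as stated, and $k\to\infty$. Potter's bounds \citep[Theorem 1.5.6]{BGT87} give, for any small $\iota>0$,
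\[
\psi_{\lceil kx\rceil}/U(n/k)\lesssim\max(x^{-1/\gamma-\iota},x^{-1/\gamma+\iota}),\qquad 0<x\le n/k .
\]
Since $2<\gamma<3$, dominated convergence yields the following Abelian formula. If $\theta'U(n/k)\to a\in(0,\infty)$, then
\[
\sum_iF_j(\theta'\psi_i)\sim k\int_0^\infty F_j(ax^{-1/\gamma})\,dx=ka^\gamma I_j,\qquad I_j=\gamma\int_0^\infty F_j(u)u^{-\gamma-1}du .
\]
Integration by parts gives
\[
I_1=\gamma\Gamma(1-\gamma),\qquad I_3=(\gamma-2)I_1,\qquad I_4=(\gamma-1)(2^{\gamma-2}-1)I_1 .
\]
The function $\theta'\mapsto\sum_iF_1(\theta'\psi_i)/(n\theta'^2)$ is increasing, and at $\theta'=a/U(n/k)$ it is asymptotic to $a^{\gamma-2}\eps$. So \eqref{eq:scalar} forces $\theta\sim1/U(n/k)$. Consequently $L\sim kI_1\to\infty$ and $\Sigma_j\sim LI_j/I_1$.

\paragraph{The variance.} In both cases $\Lambda=\Sigma_2\asymp L\to\infty$ and $R/\sqrt n\asymp\sqrt{L/\eps}$. So Assumption~\ref{as:3} holds, and $s\asymp R/\sqrt\Lambda\asymp\sqrt{n/\eps}$. Write $\chi=\beta\mu+\chi'$ as in Lemma~\ref{lem:chi}. By \eqref{eq:ui},
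\[
\sum_i\rho_i\chi_i'^2\le2R+2\|x'\|^2\sum_i\nu_i\rho_i=o(s^2).
\]
Taking the inner product of \eqref{eq:chi} with $\rho$, and using \eqref{eq:elem}, we get
\[
R=\ip\chi{\rho-q\mu}=\beta\Sigma_3+o(s\sqrt\Lambda).
\]
Thus $\beta\sim R/\Sigma_3$ and $\sigma=\beta\sqrt{\Sigma_4}+o(s)$. By \eqref{eq:scalar},
\[
\sigma^2\sim\frac{R^2\Sigma_4}{\Sigma_3^2}\sim\frac{m_1^2n}\eps\cdot\frac{L\Sigma_4}{\Sigma_3^2}.
\]
The last factor tends to $2$ in case (a) and to $I_1I_4/I_3^2$ in case (b). In particular $\sigma\asymp s$, and Theorem~\ref{th:main} completes the proof.\qed

\section{Related work and Discussion}\label{sec:related}

The closest earlier results concern finitely many types, at a fixed distance from the critical point. Central limit theorems for the final size of multitype epidemics are due to \citet{BC93} and \citet{Neal06}. \citet{BBS24} proved functional central limit theorems for the giant component with a finite type space, and \citet{Clancy25a} treated the stochastic block-model. For kernels of rank one, see \citet{Clancy25b}; for the related configuration model, see \citet{BR19} and \citet{Janson20}. Theorem~\ref{th:kernel} puts no restriction on the number of types or on the rank. It does not give convergence of processes, which some of these papers do.

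Near the critical point, \citet{BJR07} computed the slope of the limiting giant fraction for a class of kernels. This corresponds to letting $n\to\infty$ before $\eps\to0$. With $\eps$ depending on $n$, laws of large numbers were proved by \citet{KKP15} for multitype binomial graphs, and by \citet{HJL19} for the configuration model, including heavy-tailed degrees. Asymptotic normality in this range is known for the Erd\H os--R\'enyi graph \citep{PW05,BR12} and for the configuration model with bounded degrees \citep{Riordan12}. To our knowledge, the law of large numbers in Theorem~\ref{th:barely} is new for general kernels, and the central limit theorem in part (b) is new even in rank one.

The range of $\eps$ in Theorem~\ref{th:barely} cannot be enlarged in general. The rescaled largest component has a non-degenerate limit when $\eps\asymp n^{-1/3}$ \citep{Aldous97}, as was extended to $L^3$ kernels, under further conditions, by \citet{BBBSW23}. The same happens when $\eps\asymp n^{2/\gamma-1}$ in rank-one models with power-law weights \citep{BHL12}.

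Several ingredients are borrowed. From \citet{CPR23}, whose work also features an occupancy scheme driven by a marginal, we take the Abelian analysis of the marginal in Theorem~\ref{th:barely}(b). The threshold construction is due to \citet{Sellke83}, and \citet{ScaliaTomba85} used it to prove central limit theorems. The marks are the ghost field of percolation theory \citep{AB87}. Using symmetry and concavity to prove uniqueness of a positive solution is classical \citep{BO86}, and Step 5 is a quantitative form of the duality principle in \citet{BJR07}. What we add is Proposition~\ref{prop:stab}, which applies the concavity argument to the \emph{random} maps $u\mapsto u\wedge E_i$. With Lemma~\ref{lem:mart}, it removes the need for a limit theorem that is uniform over the possible rates $f$. Such uniformity is easy to obtain when $f$ lies in a space of fixed dimension, but not in general.

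\section{Examples}\label{sec:examples}

\subsection{Erd\H os--R\'enyi graph}

For $\kappa=\lambda>1$, we have $\bar\chi=1/(1-\lambda\bar q)$. Theorem~\ref{th:kernel} gives Stepanov's variance $\bar\rho\bar q/(1-\lambda\bar q)^2$. Near the critical point $\psi=\one$, and Theorem~\ref{th:barely}(a) returns the known size $2n\eps$ and variance $2n/\eps$.

\subsection{Percolation on dense graphs}

Take graphs on $n$ nodes that converge in cut metric to an irreducible graphon. Keep each edge with probability $(1+\eps)/\lambda^{(n)}$, where $\lambda^{(n)}$ is the largest adjacency eigenvalue. \citet{BBCR10} located the threshold at $\eps=0$ and proved the law of large numbers for fixed $\eps$.

Let $A$ be the matrix of edge probabilities, as Remark~\ref{rem:equiv} allows. Its entries are $O(1/n)$, so $\nu_i=O(1/n)$ and $\psi$ is bounded. For uniformly bounded kernels, convergence in cut norm implies convergence in operator norm. The leading eigenvalue of the limit is simple, by irreducibility. Theorems~\ref{th:kernel}(a) and~\ref{th:barely}(a) therefore give asymptotic normality for fixed $\eps>0$, and for all $\eps\to0$ with $n\eps^3\to\infty$.

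\subsection{Unbounded kernels}

Suppose that $\kappa_n\to\kappa$ in $L^3$, where $\kappa$ is irreducible with $\|T\|=1$, and that $\eps=\lambda_1(A)-1>0$. Then Assumption~\ref{as:4} holds and $\psi$ converges in $L^2$. As $T_n\to T$ in norm from $L^2$ to $L^3$, the vector $\psi=T_n\psi/(1+\eps)$ also converges in $L^3$. So Theorem~\ref{th:barely}(a) applies whenever $n\eps^3\to\infty$.

\subsection{Communities with power-law degrees}

Consider a fixed number $d$ of communities, each with nodes $1,\dots,n/d$ of weights $W_i=(n/i)^{1/\gamma}$, where $\gamma\in(2,3)$. For distinct nodes, $i$ in community $\ell$ and $j$ in community $\ell'$, let the entry of $A$ be proportional to $B_{\ell\ell'}W_iW_j$. Here $B$ is a fixed irreducible, symmetric, non-negative matrix. Scale $A$ so that $\lambda_1(A)=1+\eps$, with $0<\eps\to0$.

The step kernels converge in $L^2$ to an irreducible kernel, so Assumption~\ref{as:4} holds. By the eigenvalue equation, $\psi$ equals $\{b_\ell+o(1)\}W_i$ at node $i$ of community $\ell$, uniformly in $i$, for constants $b_\ell>0$. Theorem~\ref{th:barely}(b) applies with $U(x)=(Cx)^{1/\gamma}$, where $C=\sum_\ell b_\ell^\gamma$. If $\eps n^{1-2/\gamma}\to\infty$, then
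\[
|\C_1|=\{1+o_P(1)\}\,m_1n\Big\{\frac{\eps}{C\gamma\Gamma(1-\gamma)}\Big\}^{1/(\gamma-2)},
\]
with Gaussian fluctuations of order $\sqrt{n/\eps}$ around $R$.

\section{Conclusion}

Up to a negligible error, the size of the giant component is distributed as a weighted count of occupied boxes with rates $\mu=A\rho$. This gives a central limit theorem for every irreducible supercritical kernel in $L^2$. It also gives the size and fluctuations of the barely supercritical giant component, for light and for regularly varying tails. We have not treated kernels outside $L^2$, which include models with infinite degree variance, and we give no rate of convergence. Both questions remain open.

\appendix

\section{Technical Lemmas}

\begin{lemma}\label{lem:coercive}
Let $\|A\|\le K$ and $\delta\in(0,1)$. There are constants $\eps_0,C>0$, depending only on $K$ and $\delta$, with the following property. Let $Q\in(0,1]^n$, $y=Q\mu$ and $r=Ay-\mu$, where $\mu\ne0$. Suppose that $\lambda_2(A_Q)\le1-\delta/2$ and $\|r\|^2\le\eps_0\ip y\mu$. Then every $x=cy+x^\perp$ with $\ip{x^\perp}\mu=0$ satisfies
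\[
\|x\|_Q^2-\ip x{Ax}\ge\frac\delta4\|x^\perp\|_Q^2-c^2\big(|\ip yr|+C\|r\|^2\big).
\]
\end{lemma}

\begin{proof}
The vector $e=Q^{1/2}\mu$ satisfies $\|e\|^2=\ip y\mu$ and $A_Qe-e=Q^{1/2}r$. Let $\phi$ be a leading unit eigenvector of $A_Q$. The component of $e$ orthogonal to $\phi$ has norm at most $2\|r\|/\delta$. If $\eps_0$ is small, every $u$ orthogonal to $e$ therefore satisfies $K\ip u\phi^2\le\delta\|u\|^2/8$, and so $\ip u{A_Qu}\le(1-3\delta/8)\|u\|^2$. We apply this to $u=Q^{-1/2}x^\perp$ in the identity
\[
\|x\|_Q^2-\ip x{Ax}=\|x^\perp\|_Q^2-\ip{x^\perp}{Ax^\perp}-2c\ip{x^\perp}r-c^2\ip yr,
\]
and use $2|c\ip{x^\perp}r|\le\delta\|x^\perp\|_Q^2/8+8c^2\|r\|^2/\delta$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold. Let $Q_1,\dots,Q_n$ be independent, with values in $(0,1]$ and $\max_i|\E Q_i-D_i|\to0$. Then $\lambda_2(A_Q)\le1-\delta/2$ w.h.p.
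\end{lemma}

\begin{proof}
Let $A'=\Phi\Theta\Phi^{\mathsf T}$ be the part of the spectral decomposition of $A$ with eigenvalues of modulus larger than $\delta/8$. Then $\|A-A'\|\le\delta/8$, and $A'$ has rank at most $64K^2/\delta^2$. By the eigenvalue equation, the entries of $\Phi$ are at most $(8/\delta)\max_i\sqrt{\nu_i}=o(1)$ in absolute value.

Put $B_Q=\Phi^{\mathsf T}\diag(Q)\Phi$. Its $(k,l)$ entry has variance at most $\sum_i\Phi_{ik}^2\Phi_{il}^2=o(1)$, so $\|B_Q-B_D\|=o_P(1)$. The non-zero eigenvalues of $A'_Q$ are those of $B_Q^{1/2}\Theta B_Q^{1/2}$, and the same holds with $D$ in place of $Q$. The square root is uniformly continuous on positive semi-definite matrices of norm at most one. Weyl's inequality now gives
\[
\lambda_2(A_Q)\le\max\{\lambda_2(A_D),0\}+\delta/4+o_P(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aizenman and Barsky(1987)]{AB87}
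Aizenman, M. and D.~J. Barsky (1987). Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108, 489--526.

\bibitem[Aldous(1997)]{Aldous97}
Aldous, D. (1997). Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25, 812--854.

\bibitem[Ball and Clancy(1993)]{BC93}
Ball, F. and D. Clancy (1993). The final size and severity of a generalised stochastic multitype epidemic model. \emph{Adv. Appl. Probab.} 25, 721--736.

\bibitem[Barbour and R\"ollin(2019)]{BR19}
Barbour, A.~D. and A. R\"ollin (2019). Central limit theorems in the configuration model. \emph{Ann. Appl. Probab.} 29, 1046--1069.

\bibitem[Baslingker et~al.(2023)]{BBBSW23}
Baslingker, J., S. Bhamidi, N. Broutin, S. Sen, and X. Wang (2023). Scaling limits and universality: critical percolation on weighted graphs converging to an $L^3$ graphon. arXiv preprint.

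\bibitem[Bhamidi et~al.(2024)]{BBS24}
Bhamidi, S., A. Budhiraja, and A. Sakanaveeti (2024). Functional central limit theorems for microscopic and macroscopic functionals of inhomogeneous random graphs. arXiv preprint.

\bibitem[Bhamidi et~al.(2012)]{BHL12}
Bhamidi, S., R. van der Hofstad, and J.~S.~H. van Leeuwaarden (2012). Novel scaling limits for critical inhomogeneous random graphs. \emph{Ann. Probab.} 40, 2299--2361.

\bibitem[Bingham et~al.(1987)]{BGT87}
Bingham, N.~H., C.~M. Goldie, and J.~L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[Bollob\'as(1984)]{Bollobas84}
Bollob\'as, B. (1984). The evolution of random graphs. \emph{Trans. Amer. Math. Soc.} 286, 257--274.

\bibitem[Bollob\'as et~al.(2010)]{BBCR10}
Bollob\'as, B., C. Borgs, J. Chayes, and O. Riordan (2010). Percolation on dense graph sequences. \emph{Ann. Probab.} 38, 150--183.

\bibitem[Bollob\'as et~al.(2007)]{BJR07}
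Bollob\'as, B., S. Janson, and O. Riordan (2007). The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31, 3--122.

\bibitem[Bollob\'as and Riordan(2012)]{BR12}
Bollob\'as, B. and O. Riordan (2012). Asymptotic normality of the size of the giant component via a random walk. \emph{J. Combin. Theory Ser. B} 102, 53--61.

\bibitem[Brezis and Oswald(1986)]{BO86}
Brezis, H. and L. Oswald (1986). Remarks on sublinear elliptic equations. \emph{Nonlinear Anal.} 10, 55--64.

\bibitem[Caron et~al.(2023)]{CPR23}
Caron, F., F. Panero, and J. Rousseau (2023). On sparsity, power-law and clustering properties of graphex processes. \emph{Adv. Appl. Probab.} 55. arXiv:1708.03120.

\bibitem[Clancy(2025a)]{Clancy25a}
Clancy, D., Jr. (2025a). A central limit theorem for the giant in a stochastic block model. arXiv preprint.

\bibitem[Clancy(2025b)]{Clancy25b}
Clancy, D., Jr. (2025b). Fluctuations of the giant of Poisson random graphs. arXiv preprint.

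\bibitem[Gnedin et~al.(2007)]{GHP07}
Gnedin, A., B. Hansen, and J. Pitman (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} 4, 146--171.

\bibitem[van der Hofstad et~al.(2019)]{HJL19}
van der Hofstad, R., S. Janson, and M. Luczak (2019). Component structure of the configuration model: barely supercritical case. \emph{Random Structures Algorithms} 55, 3--55.

\bibitem[Janson(2010)]{Janson10}
Janson, S. (2010). Asymptotic equivalence and contiguity of some random graphs. \emph{Random Structures Algorithms} 36, 26--45.

\bibitem[Janson(2020)]{Janson20}
Janson, S. (2020). Asymptotic normality in random graphs with given vertex degrees. \emph{Random Structures Algorithms} 56.

\bibitem[Kang et~al.(2015)]{KKP15}
Kang, M., C. Koch, and A. Pach\'on (2015). The phase transition in multitype binomial random graphs. \emph{SIAM J. Discrete Math.} 29, 1042--1064.

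\bibitem[Karlin(1967)]{Karlin67}
Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} 17, 373--401.

\bibitem[Lenglart(1977)]{Lenglart77}
Lenglart, E. (1977). Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e B} 13, 171--179.

\bibitem[{\L}uczak(1990)]{Luczak90}
{\L}uczak, T. (1990). Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms} 1, 287--310.

\bibitem[Neal(2006)]{Neal06}
Neal, P. (2006). Multitype randomized Reed--Frost epidemics and epidemics upon random graphs. \emph{Ann. Appl. Probab.} 16, 1166--1189.

\bibitem[Norros and Reittu(2006)]{NR06}
Norros, I. and H. Reittu (2006). On a conditionally Poissonian graph process. \emph{Adv. Appl. Probab.} 38, 59--75.

\bibitem[Pittel and Wormald(2005)]{PW05}
Pittel, B. and N.~C. Wormald (2005). Counting connected graphs inside-out. \emph{J. Combin. Theory Ser. B} 93, 127--172.

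\bibitem[Riordan(2012)]{Riordan12}
Riordan, O. (2012). The phase transition in the configuration model. \emph{Combin. Probab. Comput.} 21, 265--299.

\bibitem[Scalia-Tomba(1985)]{ScaliaTomba85}
Scalia-Tomba, G. (1985). Asymptotic final-size distribution for some chain-binomial processes. \emph{Adv. Appl. Probab.} 17, 477--495.

\bibitem[Sellke(1983)]{Sellke83}
Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20, 390--394.

\bibitem[Stepanov(1970)]{Stepanov70}
Stepanov, V.~E. (1970). On the probability of connectedness of a random graph $\mathcal G_m(t)$. \emph{Theory Probab. Appl.} 15, 55--67.

\end{thebibliography}

\end{document}
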